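\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cone{\mathcal{C}(M)}
\def\ud{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title[From Camassa-Holm to incompressible Euler]{From Camassa-Holm to incompressible Euler: an elementary point of view}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallou\"et and Vialard showed that solutions of the Camassa-Holm equation on the circle lift to incompressible Euler flows on the punctured plane with density $r^{-4}$. We prove this in a few lines of calculus. In complex notation the acceleration of the lifted flow is $zF$, the real part of $F$ gives the pressure, and what remains is the Camassa-Holm equation. The same choice of pressure treats the $H^{\Div}$ geodesic equation on any closed manifold, and it also gives the converse and the case of weak solutions. We then simplify their second result, the minimality of smooth geodesics for short times. Our proof uses only conservation of momentum and an estimate for loops, and it removes their assumption that competing paths stay close to the geodesic.
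\end{abstract}

\maketitle

\section{Introduction}

Following Arnold \cite{Arnold}, the incompressible Euler equation is understood as a geodesic equation on a group of diffeomorphisms. The Camassa-Holm equation \cite{CH} has a similar description, for the right-invariant $H^1$ metric on $\Diff(S^1)$, see \cite{HMR,Kouranbaeva}. Gallou\"et and Vialard \cite{GV} found that the second equation is in fact contained in the first, once a radial variable and a singular density are added. They extended this to the $H^{\Div}$ metric on a closed manifold $M$, the plane being replaced by the cone over $M$. They also used it to show that smooth geodesics minimize length for short times, among nearby paths in general and among all paths when $M$ is the unit sphere.

In this article, we give short and self-contained proofs of both results.

\subsection{Contributions}
The main theorem of \cite{GV} is the following, to which we add the converse.

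\begin{theorem}[Camassa-Holm as incompressible Euler]\label{ThCircle}
Let $u(t,\theta)$ be a smooth function on $I\times S^1$, where $I$ is an interval. In polar coordinates on $\R^2\setminus\{0\}$, set
\[
v=u\,\partial_\theta+\tfrac r2\,u_\theta\,\partial_r\,,\qquad \rho=r^{-4}\,.
\]
Then $u$ solves the Camassa-Holm equation
\begin{equation}\label{EqCH}
\CH(u):=u_t-\tfrac14u_{t\theta\theta}+3uu_\theta-\tfrac12u_\theta u_{\theta\theta}-\tfrac14uu_{\theta\theta\theta}=0
\end{equation}
if and only if, for some pressure $P$, the field $v$ solves the Euler equation
\begin{equation}\label{EqEuler}
\partial_tv+\nabla_vv=-\nabla P\,,\qquad \Div(\rho v)=0\,.
\end{equation}
\end{theorem}

The idea of the proof is to \emph{define} the pressure so that it cancels the radial acceleration. The tangential force that is left is then exactly $\CH(u)$. No equation has to be solved, and on the circle the only tools are the product rule and the gradient in polar coordinates. The argument produces an identity valid for every $u$. It carries over to all dimensions (Theorem \ref{ThGeneral}) and, by density, to weak solutions (Corollary \ref{CorWeak}).

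Our second contribution is Theorem \ref{ThMin}: on any closed manifold, a smooth $H^{\Div}$ geodesic is, for short times, the unique minimizer of the energy among \emph{all} smooth paths with the same endpoints. Its proof involves neither pressure nor curvature. It establishes the short-time form of the conjecture made at the end of \cite[Section 5.2]{GV}.

\subsection{Link to previous works}
The proof in \cite{GV} goes through a Riemannian submersion onto the space of densities, an isometric embedding of $\Diff(M)$, and the geodesic equation of a submanifold, in which the pressure is a Lagrange multiplier. The authors point out that a direct calculation is also possible.

The simplest earlier proofs that we know are two calculations of Natale and Vialard \cite{NV}. In their Appendix A, they write the Euler system in polar coordinates, determine the form of the pressure and work out the condition for its existence. In their Section 3.4, they show with differential forms on the cone that the vorticity of $v$ is transported. This gives the Euler equation in rotational form, from which a pressure remains to be recovered. Our proof is closest to the first of these, and the formula for the pressure can already be read in the Eulerian system of \cite[Section 4]{GV}. Our gain on Theorem \ref{ThCircle} is therefore one of economy: the polar form of the Euler system, the vorticity and the existence question for the pressure all disappear.

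For minimality, the method is different. The proof in \cite{GV} adapts Brenier's argument \cite{Brenier} by means of Jacobi fields on the cone. Global minimality for short times was later obtained on convex Euclidean domains, even among generalized flows \cite{GNV}, and on the interval \cite{DNTV}. For the Euler equation on the flat torus, see \cite{DHM}. We instead compare two paths through the loop formed by their quotient. This is a nonlinear counterpart of writing the second variation with the adjoint action, as in \cite{MP,LLP}. The square root of the Jacobian, which we use to estimate the loop, comes from \cite{Lenells,GV}. Proposition \ref{PropTime}, which recovers the explicit times of \cite{GV}, is Brenier's argument combined with the classical second variation.

\subsection{Plan of the paper}
Section \ref{SecEmbedding} proves the main theorem, first on the circle and then in any dimension. Section \ref{SecMin} deals with minimizing geodesics.

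\subsection{Notations}
\begin{itemize}
\item $(M,g)$ is a closed Riemannian manifold of dimension $d$, with connection and gradient $\nabla^g$. Integrals over $M$ are taken against its volume $\vol$.
\item $\cone$ is $M\times(0,\infty)$ with the metric $r^2g+\ud r^2$, connection and gradient $\nabla$, and curvature $R$. A tangent vector $w+s\,\partial_r$ is written $(w,s)$.
\item $\mathcal L_u$ is the Lie derivative and $u^\flat=g(u,\cdot)$.
\item $\|w\|^2=\int_M|w|^2+\frac14(\Div w)^2$ is the squared $H^{\Div}$ norm of a vector field on $M$.
\item A path $\varphi_t$ in $\Diff(M)$ has velocity $u=\dot\varphi\circ\varphi^{-1}$ and energy $E(\varphi)=\int\|u\|^2\,\ud t$. Its Jacobian $\Jac\varphi>0$ satisfies $\partial_t\Jac\varphi=(\Div u)\circ\varphi\,\Jac\varphi$.
\end{itemize}

\section{The embedding into incompressible Euler}\label{SecEmbedding}

\subsection{The Camassa-Holm equation}

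\begin{proof}[Proof of Theorem \ref{ThCircle}]
Write $z=re^{i\theta}\in\C$. A particle carried by $v$ has $\dot\theta=u$ and $\dot z=zf$, where $f=\frac12u_\theta+iu$. By the product rule, its acceleration $\partial_tv+\nabla_vv$ is $\ddot z=z(f_t+uf_\theta+f^2)$. Separating real and imaginary parts,
\[
\ddot z=z\big(-p+i(u_t+2uu_\theta)\big)\,,\qquad p:=u^2-\tfrac14u_\theta^2-\tfrac12u_{t\theta}-\tfrac12uu_{\theta\theta}\,.
\]
Take $P=\frac12r^2p$. Its gradient is $e^{i\theta}(P_r+\frac irP_\theta)=z(p+\frac i2p_\theta)$, so that
\begin{equation}\label{EqIdentityCircle}
\partial_tv+\nabla_vv+\nabla P=iz\big(u_t+2uu_\theta+\tfrac12p_\theta\big)=iz\,\CH(u)\,.
\end{equation}
Moreover $r\Div(\rho v)=\partial_\theta(r^{-3}u)+\partial_r(\frac12r^{-2}u_\theta)=0$. Hence \eqref{EqCH} implies \eqref{EqEuler}.

Conversely, suppose that \eqref{EqEuler} holds with a pressure $P-Q$. Then \eqref{EqIdentityCircle} gives $Q_r=0$ and $Q_\theta=r^2\CH(u)$, which forces $\CH(u)=0$.
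\end{proof}

\subsection{Higher dimensions}
The geodesic equation of the right-invariant $H^{\Div}$ metric is the Euler-Poincar\'e equation \cite{HMR}
\begin{equation}\label{EqHdiv}
\CH(u)^\flat:=\partial_tn+\mathcal L_un+(\Div u)\,n=0\,,\qquad n=u^\flat-\tfrac14\,\ud\Div u\,.
\end{equation}
By Cartan's formula, this is the equation displayed in \cite[Section 3]{GV}. On $S^1$ it is \eqref{EqCH}. For a time-dependent vector field $u$ on $M$, we set
\[
\alpha=\tfrac12\Div u\,,\qquad v=(u,\alpha r)\,,\qquad p=|u|^2-\alpha^2-\partial_t\alpha-\ud\alpha(u)\,,\qquad P=\tfrac12r^2p\,.
\]

\begin{theorem}\label{ThGeneral}
Let $\rho=r^{-3-d}$. For every smooth $u$, one has $\Div(\rho v)=0$ on $\cone$ and
\begin{equation}\label{EqIdentity}
\partial_tv+\nabla_vv+\nabla P=(\CH(u),0)\,.
\end{equation}
In particular, $u$ solves \eqref{EqHdiv} if and only if $v$ solves \eqref{EqEuler} on $\cone$ for some pressure.
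\end{theorem}

\begin{proof}
Insert $n=u^\flat-\frac12\ud\alpha$ in \eqref{EqHdiv}. Since $\mathcal L_u$ commutes with $\ud$ and $\mathcal L_uu^\flat=(\nabla^g_uu)^\flat+\frac12\ud|u|^2$, we get
\begin{equation}\label{EqVector}
\CH(u)=\partial_tu+\nabla^g_uu+2\alpha u+\tfrac12\nabla^gp\,.
\end{equation}
Lagrange's equations for the kinetic energy $\frac12(r^2|\dot x|^2+\dot r^2)$ give the acceleration of a curve $(x,r)$ in the cone as $\big(r^{-2}\frac{D}{\ud t}(r^2\dot x),\,\ddot r-r|\dot x|^2\big)$. For $\dot x=u$ and $\dot r=\alpha r$, this is
\[
\partial_tv+\nabla_vv=\big(\partial_tu+\nabla^g_uu+2\alpha u,\,-rp\big)\,.
\]
Adding $\nabla P=(\frac12\nabla^gp,\,rp)$ yields \eqref{EqIdentity}. The volume of the cone is $r^d\,\ud r\vol$, so
\[
r^d\Div(\rho v)=r^{-3}\Div u+\partial_r(r^{-2}\alpha)=0\,.
\]
Finally, if \eqref{EqEuler} holds with a pressure $P-Q$, then $\partial_rQ=0$ and $\ud_xQ=r^2\CH(u)^\flat$. Differentiating the second relation in $r$ gives $\CH(u)=0$.
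\end{proof}

\begin{remark}[Lagrangian form and other coefficients]\label{RemLagrangian}
If $\varphi$ has velocity $u$, the curves $t\mapsto(\varphi_t(x),r\sqrt{\Jac\varphi_t(x)})$ are the integral curves of $v$. Thus, along a geodesic, these maps of the cone preserve $r^{-3}\,\ud r\vol$ and have acceleration $-\nabla P$. This is the form of the theorem given in \cite[Section 5.2]{GV}. The norm $\int_Ma^2|u|^2+b^2(\Div u)^2$ reduces to ours, up to a constant factor, on replacing $g$ by $(a/2b)^2g$.
\end{remark}

\subsection{Weak solutions}
The formulas for $p$ and $\CH(u)$ can be rewritten as
\[
p=|u|^2+\alpha^2-\partial_t\alpha-\Div(\alpha u)\,,\qquad \CH(u)=\partial_tu+\Div(u\otimes u)+\tfrac12\nabla^gp\,.
\]
They define distributions whenever $u\in L^2_{\rm loc}(I;H^{\Div})$, with $I$ open. On the circle, this class contains the peakons.

\begin{corollary}\label{CorWeak}
Let $u\in L^2_{\rm loc}(I;H^{\Div})$. In the sense of distributions on $I\times\cone$, one has $\Div(\rho v)=0$ and
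\[
\partial_t(\rho v)+\Div(\rho\,v\otimes v)+\rho\nabla P=\rho\,(\CH(u),0)\,.
\]
Hence $\CH(u)=0$ if and only if $v$ is a weak solution of \eqref{EqEuler} for some distribution as pressure.
\end{corollary}

\begin{proof}
For smooth $u$ this is Theorem \ref{ThGeneral}. Each term is a fixed linear differential operator applied to $u$, to $\alpha$, or to a product of two of them. It is therefore continuous from $L^2_{\rm loc}(I;H^{\Div})$ to distributions. Smooth fields are dense: mollify in time and apply the Hodge heat semigroup, which commutes with the divergence. The argument for the converse applies unchanged to a distribution $Q$.
\end{proof}

\section{Minimizing geodesics}\label{SecMin}

\subsection{Global minimality for short times}
We first show that, along a loop of diffeomorphisms, the integral of a fixed momentum is at most quadratic in the length.

\begin{lemma}\label{LemLoop}
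For every smooth $1$-form $\mu$ on $M$ there is a constant $C_\mu$ such that every smooth loop $\eta:[t_0,t_1]\to\Diff(M)$, with velocity $\xi$, satisfies
\[
\Big|\int_{t_0}^{t_1}\!\!\int_M\mu(\xi)\,\ud t\Big|\le C_\mu\,\ell^2\,,\qquad \ell=\int_{t_0}^{t_1}\|\xi\|\,\ud t\,.
\]
\end{lemma}

\begin{proof}
By a partition of unity, $\mu$ is a finite sum of forms $f\,\ud h$ with $f,h$ smooth on $M$. Since
\[
2f\,\ud h=(f\,\ud h-h\,\ud f)+\big(1\,\ud(fh)-fh\,\ud1\big)\,,
\]
it suffices to treat $\mu=\frac12(f\,\ud h-h\,\ud f)$.

The operators $U_th=\sqrt{\Jac\eta_t}\;h\circ\eta_t$ are unitary on $L^2(M)$, and
\[
\partial_tU_th=U_t\big(\ud h(\xi)+\tfrac12h\Div\xi\big)\,.
\]
With $N(h)=\max_M(h^2+|\ud h|^2)^{1/2}$, the Cauchy-Schwarz inequality and an integration by parts give
\[
\|\partial_tU_th\|_{L^2}\le N(h)\|\xi\|\,,\qquad \langle U_tf,\partial_tU_th\rangle_{L^2}=\int_Mf\,\ud h(\xi)+\tfrac12fh\Div\xi=\int_M\mu(\xi)\,.
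\]
As $\eta$ is a loop, $\int\partial_tU_th\,\ud t=0$. Therefore
\[
\Big|\int_{t_0}^{t_1}\!\!\int_M\mu(\xi)\,\ud t\Big|=\Big|\int_{t_0}^{t_1}\langle U_tf-U_{t_0}f,\partial_tU_th\rangle_{L^2}\,\ud t\Big|\le N(f)\ell\cdot N(h)\ell\,.\qedhere
\]
\end{proof}

\begin{theorem}[Smooth geodesics are globally minimizing for short times]\label{ThMin}
Let $\varphi$ be a smooth path in $\Diff(M)$, defined on a compact interval $I$, whose velocity $u$ solves \eqref{EqHdiv}. There is a constant $C$ with the following property. For every $[t_0,t_1]\subset I$ and every smooth path $\psi$, with velocity $w$, that agrees with $\varphi$ at $t_0$ and $t_1$, the energies on $[t_0,t_1]$ satisfy
\[
E(\psi)-E(\varphi)\ge\big(1-C(t_1-t_0)\big)\int_{t_0}^{t_1}\|w-u\|^2\,\ud t\,.
\]
In particular, if $C(t_1-t_0)<1$, then $\varphi$ is the unique minimizer of the energy, and it minimizes length.
\end{theorem}

\begin{proof}
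Equation \eqref{EqHdiv} says that the $1$-form $\mu=\Jac(\varphi_t)\,\varphi_t^*n_t$ does not depend on $t$. The path $\eta=\varphi^{-1}\circ\psi$ is a loop, and differentiating $\psi=\varphi\circ\eta$ shows that its velocity is $\xi=\varphi^*(w-u)$. An integration by parts and a change of variables give
\[
\|w\|^2-\|u\|^2-\|w-u\|^2=2\int_Mn(w-u)=2\int_M\mu(\xi)\,.
\]
Since $\Div\xi=(\Div(w-u))\circ\varphi-\ud(\log\Jac\varphi)(\xi)$ and $I\times M$ is compact, we have $\|\xi\|\le K\|w-u\|$, where $K$ depends only on $\varphi$. By Lemma \ref{LemLoop} and the Cauchy-Schwarz inequality,
\[
\Big|\int_{t_0}^{t_1}\!\!\int_M\mu(\xi)\,\ud t\Big|\le C_\mu K^2(t_1-t_0)\int_{t_0}^{t_1}\|w-u\|^2\,\ud t\,.
\]
This proves the inequality with $C=2C_\mu K^2$. If $C(t_1-t_0)<1$, then $E(\psi)\le E(\varphi)$ forces $w=u$, hence $\psi=\varphi$. The statement on length follows, because the squared length of a path is the infimum of $(t_1-t_0)E$ over its reparametrizations.
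\end{proof}

\subsection{An explicit time}
In \cite{GV}, the time of minimality is expressed through the Hessian of the pressure. We recover this from Theorem \ref{ThGeneral}. To paths $\varphi$ and $\psi$ we associate the maps $Z=(\varphi,\sqrt{\Jac\varphi})$ and $Y=(\psi,\sqrt{\Jac\psi})$, with values in $\cone$.

\begin{proposition}\label{PropTime}
Let $\varphi$ be a smooth geodesic on $[t_0,t_1]$ and $T=t_1-t_0$. Assume that, for some $0\le\Lambda<\pi^2/T^2$,
\[
\nabla^2P(\zeta,\zeta)+\langle R(\zeta,v)v,\zeta\rangle\le\Lambda|\zeta|^2
\]
at all times and for all $\zeta\in T\cone$. Then there is $\delta>0$ such that $E(\psi)>E(\varphi)$ for every smooth path $\psi\ne\varphi$ with the same endpoints for which $Y$ stays within distance $\delta$ of $Z$. If $M$ is the unit sphere, the restriction on the distance is not needed.
\end{proposition}

\begin{proof}
A change of variables gives $E(\psi)=\iint|\dot Y|^2$ and $\int_MP(t,Y)=\frac12\int_Mp$, and likewise for $Z$. Hence
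\[
E(\psi)-E(\varphi)=\int_MS(Y)-S(Z)\,,\qquad S(Y)=\int_{t_0}^{t_1}|\dot Y|^2-2P(t,Y)\,\ud t\,.
\]
For small $\delta$, write $Y=\exp_Z\zeta$, where $|\zeta|\le\delta$ and $\zeta$ vanishes at $t_0$ and $t_1$. Let $\zeta'$ be its covariant derivative in $t$. Since $\dot Y$ is affine in $\zeta'$, the integrand of $S(Y)$ is a polynomial of degree two in $\zeta'$, with coefficients smooth in $(t,x,\zeta)$. Its second-order Taylor remainder at $(\zeta,\zeta')=0$ is thus at most $C'|\zeta|(|\zeta|^2+|\zeta'|^2)$, with $C'$ uniform in $(t,x)$.

The first variation of $S$ at $Z$ vanishes by Remark \ref{RemLagrangian}. By the second variation formula, the quadratic term is $\int|\zeta'|^2-\langle R(\zeta,\dot Z)\dot Z,\zeta\rangle-\nabla^2P(\zeta,\zeta)\,\ud t$. Therefore
\begin{equation}\label{EqSecond}
S(Y)-S(Z)\ge\int_{t_0}^{t_1}|\zeta'|^2-\Lambda|\zeta|^2-C'\delta\,(|\zeta|^2+|\zeta'|^2)\,\ud t\,.
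\end{equation}
The Poincar\'e inequality $\int|\zeta|^2\le(T/\pi)^2\int|\zeta'|^2$ shows that, for small $\delta$, the right-hand side is positive unless $\zeta=0$.

For the unit sphere, $\cone=\R^{d+1}\setminus\{0\}$ and we take $\zeta=Y-Z$. The kinetic term is exactly quadratic, and
\[
P(Y)\le P(Z)+\nabla P(Z)\cdot\zeta+\tfrac\Lambda2|\zeta|^2\,.
\]
This follows from Taylor's formula when the segment $[Z,Y]$ avoids the origin, and by continuity otherwise. So \eqref{EqSecond} holds with $C'=0$ for every $\psi$.
\end{proof}

The hypothesis in \cite{GV} is $T^2|\nabla^2P(\zeta,\zeta)|<\pi^2|\zeta|^2$ for $\zeta\neq0$. By compactness and homogeneity in $r$, it implies ours whenever the cone has nonpositive curvature, in particular for circles and for the unit sphere. This gives the minimality theorem of \cite[Section 5.1]{GV} and case (3) of the one in \cite[Section 5.2]{GV}. Case (2) is contained in Theorem \ref{ThMin}. Case (1) asserts local minimality under the Hessian bound alone, whatever the curvature. It holds for short times by Theorem \ref{ThMin}, but the following example shows that it needs a correction such as the curvature term above.

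\begin{remark}[The curvature term is necessary]
Let $M=S^3(\varepsilon)\times S^1$ with $\varepsilon<1$, the first factor being the quaternions of norm $\varepsilon$. A path $\gamma$ of unit quaternions defines isometries $(q,y)\mapsto(\gamma(t)q,y)$ of $M$, whose energy is $\vol(M)\,\varepsilon^2\int|\dot\gamma|^2\,\ud t$.

For $\gamma(t)=e^{it/\varepsilon}$, we have $|u|=1$, $\nabla^g_uu=0$ and $\alpha=0$. Thus $p=1$, and the path is a geodesic by \eqref{EqVector}. The Hessian of $P=r^2/2$ is the metric of the cone, so the hypothesis of \cite{GV} reads $T<\pi$. However, for $T>\pi\varepsilon$ the great circle $\gamma$ has passed a conjugate point. Arbitrarily small perturbations of $\gamma$ with the same endpoints then have less energy.
\end{remark}

\section{Future directions}
Theorem \ref{ThMin} is global but its constant is not optimized, whereas Proposition \ref{PropTime} gives an explicit time but is global only on the unit sphere. It would be interesting to find the sharp time of global minimality on other manifolds. Another question is whether Lemma \ref{LemLoop} extends to the generalized flows of \cite{GNV}, which we have not considered here.

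\end{document}
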